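\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The Distortion Region of the Gaussian Source Broadcast Problem with Feedback and Bandwidth Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distortion region is determined for sending a vector Gaussian source over a physically degraded Gaussian broadcast channel with feedback, where the feedback of each receiver is also seen by the stronger receivers. The result holds for any number of receivers, all signal-to-noise ratios, arbitrary covariance distortion constraints, and any bandwidth that provides at least one channel use per source component. The region coincides with the outer bound that Reznic, Feder, and Zamir, and later Tian, Diggavi, and Shamai and Khezeli and Chen, derived for the system without feedback. Thus the comparison of two capacity regions, previously known as a necessary condition, is the exact solution of a coding problem. The optimal scheme is linear. Its channel input has the structure of a superposition code whose layers are the auxiliary random variables of the converse, although no terminal has access to them.
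\end{abstract}

\section{Introduction}\label{sec:intro}

Consider the transmission of a Gaussian source to several receivers over a Gaussian broadcast channel. If the source is scalar and there is one channel use per sample, uncoded transmission gives every receiver its smallest possible distortion \cite{Goblick}. With more bandwidth the receivers compete. Hybrid digital-analog schemes \cite{MP,RFZ,PPR} then improve on separate source and channel coding, but the distortion region remains unknown.

The basic converse is due to Reznic \textit{et al.} \cite{RFZ}, who used a noisy copy of the source as an auxiliary random variable. Tian \textit{et al.} \cite{TDS} extended it to any number of receivers. Khezeli and Chen \cite{KC} derived it from a separation theorem for a related system and extended it to vector sources. In their formulation, the reconstructions define a virtual broadcast channel, whose capacity region must be contained in that of the physical channel, scaled by the bandwidth ratio. This condition is tight in certain bandwidth-matched cases \cite{BLT,TDSb,SCT}. With bandwidth expansion it does not meet the inner bounds cited above, and Yu \textit{et al.} \cite{YLL} conjectured that it cannot be attained. It is natural to ask what, if anything, the condition characterizes.

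We shall show that it characterizes the source broadcast problem with feedback. Let the receivers be arranged in a cascade, each observing a noisier version of the signal at the previous one, and let their outputs be returned to the transmitter along the same cascade. For an $\ell$-dimensional source and at least $\ell$ channel uses per source vector, the condition is necessary and sufficient (Theorem \ref{thm:main}). For a scalar source this settles the whole bandwidth expansion regime, with any number of receivers. To our knowledge, no complete characterization was available in this regime, with or without feedback. It also follows that a converse argument which remains valid under such feedback cannot improve on \cite{RFZ,TDS,KC}, whatever auxiliary random variables it uses.

Feedback does not enlarge the capacity region of this channel \cite{EG}, so it is of no help to a separation-based scheme. For a single receiver, it is classical that repeatedly sending the estimation error is optimal \cite{SK,SB}. Linear feedback schemes have also been studied for broadcast channels with independent messages \cite{OL} and correlated sources \cite{MKDG}. The difficulty here is that the converse must hold with equality for all receivers at once. Our scheme rests on three observations.
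\begin{enumerate}
\item The innovations of the auxiliary random variables can be superposed so that the auxiliary variables themselves cancel. The transmitter can therefore send a signal built from variables that it does not know.
\item If the powers of these layers stay constant over time, the error covariances of all receivers remain explicit functions of one matrix, which changes by rank one in each channel use.
\item Constant powers can be maintained by mixing source samples that are at different stages of transmission.
\end{enumerate}
The third step uses the joint triangularization of Khina \textit{et al.} \cite{KLHE}, developed for multi-antenna multicast. To reach every boundary point we apply the enhancement argument of Weingarten \textit{et al.} \cite{WSS} to the virtual channel. Both tools are proved below in the form needed.

The scope of the result should be kept in mind. We do not determine the region without feedback. The converse holds for every bandwidth, and also when the receivers cannot see each other's feedback, but achievability is proved only under the assumptions stated above.

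Section \ref{sec:setup} formulates the problem, and Section \ref{sec:converse} extends the known necessary condition to feedback. Section \ref{sec:matrix} contains two matrix results. The coding scheme is developed in Section \ref{sec:scheme}. Section \ref{sec:region} proves its optimality and evaluates the region for scalar sources. Section \ref{sec:conclusion} concludes the paper.

Logarithms are natural. We write $|A|$ for the determinant of $A$, $\otimes$ for the Kronecker product, and $\preceq$ for the positive semi-definite order.

\section{Problem Setup}\label{sec:setup}

The system has the following components.
\begin{itemize}
\item The source $\{S(t)\}_{t=1}^\infty$ is an i.i.d. sequence of $\ell\times1$ zero-mean Gaussian vectors with positive definite covariance matrix. After a linear change of coordinates, we may take this matrix to be $I$.

\item The channel has input $X(i)$ and outputs
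\begin{align*}
Y_j(i)=Y_{j-1}(i)+Z_j(i),\quad j=1,\cdots,K,
\end{align*}
where $Y_0(i)=X(i)$. The noise variables are independent of each other and of the source, and $Z_j(i)\sim\mathcal N(0,N_j-N_{j-1})$ with $0=N_0<N_1<\cdots<N_K$. We write $Y_{[j]}=(Y_j,\cdots,Y_K)$.

\item The transmitter forms $X(i)$ from $S^m$ and $Y_{[1]}^{i-1}$, for $i=1,\cdots,n$.

\item Receiver $j$ forms its reconstruction $\hat S_j^m$ from $Y_{[j]}^n$.
\end{itemize}

Remark: Receiver $j$ knows $Y_{j+1},\cdots,Y_K$ because they pass through it on their way back. Without feedback to the transmitter, these additional outputs would be useless. The model also covers a channel with independent noises of variances $\tilde N_1,\cdots,\tilde N_K$ in which receiver $j$ overhears the feedback of receivers $j+1,\cdots,K$. Maximal-ratio combining reduces that channel to the present one, with $N_j^{-1}=\sum_{i\geq j}\tilde N_i^{-1}$.

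\begin{definition}\label{def:ach}
Let $\kappa>0$, $P\geq0$, and $0\prec D_j\preceq I$, $j=1,\cdots,K$. The tuple $(\kappa,P,D_1,\cdots,D_K)$ is achievable if, for every $\epsilon>0$, there is a code such that
\begin{align*}
&\frac nm\leq\kappa+\epsilon,\qquad\frac1n\sum_{i=1}^n\mathbb E[X(i)^2]\leq P+\epsilon,\\
&\frac1m\sum_{t=1}^m\mathbb E[(S(t)-\hat S_j(t))(S(t)-\hat S_j(t))^T]\preceq D_j+\epsilon I
\end{align*}
for all $j$.
\end{definition}

Limits of achievable tuples are clearly achievable. Define $\Gamma_j=D_j^{-1}-I$. Let $\mathcal Q$ be the set of tuples $Q=(Q_1,\cdots,Q_K)$ of positive semi-definite $\ell\times\ell$ matrices with sum $I$. For $Q\in\mathcal Q$, put $C_0=0$, $C_j=Q_1+\cdots+Q_j$, and
\begin{align}
R_j=\frac12\log\frac{|I+C_j\Gamma_j|}{|I+C_{j-1}\Gamma_j|},\quad j=1,\cdots,K.\label{eq:rates}
\end{align}
Starting from $\pi_0=0$, define
\begin{align}
N_j+\pi_j=(N_j+\pi_{j-1})e^{2R_j/\kappa},\quad j=1,\cdots,K.\label{eq:powers}
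\end{align}
Thus $\pi_j$ is the power in the lowest $j$ layers of a superposition code with rates $R_1/\kappa,\cdots,R_K/\kappa$. Finally, let
\begin{align}
P^\star&=\max_{Q\in\mathcal Q}\pi_K\nonumber\\
&=\max_{Q\in\mathcal Q}\sum_{j=1}^K(N_j-N_{j-1})e^{\frac2\kappa\sum_{i=j}^KR_i}-N_K.\label{eq:pstar}
\end{align}
Since $\mathcal Q$ is compact, the maximum is attained and is continuous in $(\kappa,D_1,\cdots,D_K)$.

\section{A Necessary Condition}\label{sec:converse}

Without feedback, the following bound is due to \cite{RFZ} for $\ell=1$ and $K=2$, to \cite{TDS} for $\ell=1$, and to \cite{KC} for $K=2$. The proof combines their source inequality with the channel argument of \cite{Bergmans,EG}.

\begin{theorem}\label{thm:converse}
If $(\kappa,P,D_1,\cdots,D_K)$ is achievable, then $P\geq P^\star$.
\end{theorem}
\begin{IEEEproof}
By continuity, it suffices to show that $P\geq\pi_K$ when every $Q_j$ is positive definite. Take a code as in Definition \ref{def:ach}. Put $D_j^\epsilon=D_j+\epsilon I$, and let $R_j^\epsilon$ be given by (\ref{eq:rates}) with $D_j^\epsilon$ in place of $D_j$.

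Let $\Sigma_0=0$ and $\Sigma_j=(C_j^{-1}-I)^{-1}$ for $1\leq j<K$. Define $U_1=S^m$ and $U_{j+1}=U_j+W_j$ for $j<K$. Here $W_j$ consists of $m$ i.i.d. $\mathcal N(0,\Sigma_j-\Sigma_{j-1})$ vectors, independent of everything else. We claim that
\begin{align}
I(U_j;Y_{[j]}^n|U_{j+1},\cdots,U_K)\geq mR_j^\epsilon.\label{eq:source}
\end{align}
For $j<K$, the left-hand side equals
\begin{align*}
&I(U_j;Y_{[j]}^n)-I(U_{j+1};Y_{[j]}^n)\\
&=h(U_j)-h(U_{j+1})+h(W_j)-h(W_j|U_{j+1},Y_{[j]}^n).
\end{align*}
The block $U_j-\hat S_j^m$ is independent of $W_j$, and its average second moment matrix is at most $D_j^\epsilon+\Sigma_{j-1}$. Estimating $W_j$ linearly from $U_{j+1}-\hat S_j^m$ and using the maximum entropy bound gives
\begin{align*}
h(W_j)-h(W_j|U_{j+1},Y_{[j]}^n)\geq\frac m2\log\frac{|D_j^\epsilon+\Sigma_j|}{|D_j^\epsilon+\Sigma_{j-1}|}.
\end{align*}
For $j=K$, the maximum entropy bound gives
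\begin{align*}
I(U_K;Y_K^n)\geq\frac m2\log\frac{|I+\Sigma_{K-1}|}{|D_K^\epsilon+\Sigma_{K-1}|}.
\end{align*}
In both cases (\ref{eq:source}) follows from the identity
\begin{align*}
\frac{|D+\Sigma_j|}{|I+\Sigma_j|}=|D|\,|I+C_j(D^{-1}-I)|,\quad 0\leq j<K.
\end{align*}

Now define
\begin{align*}
V_{j+1}(i)&=(U_{j+1},\cdots,U_K,Y_{[j]}^{i-1}),\quad j=1,\cdots,K,\\
V_1(i)&=(U_1,V_2(i),X(i)).
\end{align*}
Note that $V_j(i)$ contains both $U_j$ and $V_{j+1}(i)$. The outputs $Y_{j+1}(i),\cdots,Y_K(i)$ are obtained from $Y_j(i)$ by adding fresh noise. Hence
\begin{align}
&I(U_j;Y_{[j]}^n|U_{j+1},\cdots,U_K)\nonumber\\
&=\sum_{i=1}^nI(U_j;Y_j(i)|V_{j+1}(i))\leq n(h_j-h_j'),\label{eq:channel}
\end{align}
where
\begin{align*}
h_j&=\frac1n\sum_{i=1}^nh(Y_j(i)|V_{j+1}(i)),\\
h_j'&=\frac1n\sum_{i=1}^nh(Y_j(i)|V_j(i)).
\end{align*}
Put $e_0=0$ and $e_j=e^{2h_j}/(2\pi e)$. We have
\begin{align}
\frac{e^{2h_j'}}{2\pi e}\geq e_{j-1}+N_j-N_{j-1}.\label{eq:epi}
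\end{align}
For $j=1$ this is an equality. For $j>1$, the noise $Z_j(i)$ is independent of $(Y_{j-1}(i),V_j(i))$, so (\ref{eq:epi}) is the conditional entropy power inequality, with a uniformly chosen time index included in the conditioning. Since $h_j\geq h_j'$, it follows from (\ref{eq:source})--(\ref{eq:epi}) that
\begin{align*}
e_j\geq(e_{j-1}+N_j-N_{j-1})e^{2R_j^\epsilon/(\kappa+\epsilon)}.
\end{align*}
Moreover, $e_K\leq P+\epsilon+N_K$. Iterating and letting $\epsilon\to0$ yields $P+N_K\geq\pi_K+N_K$.
\end{IEEEproof}

\section{Two Matrix Results}\label{sec:matrix}

\subsection{An Operation on Precision Matrices}

For positive semi-definite $\Gamma$ and $C$, define
\begin{align*}
[\Gamma]_C=\Gamma(I+C\Gamma)^{-1}=(I+\Gamma C)^{-1}\Gamma.
\end{align*}
If $\Gamma\succ0$, then $[\Gamma]_C=(\Gamma^{-1}+C)^{-1}$. By continuity, $[\Gamma]_C$ is always positive semi-definite, non-decreasing in $\Gamma$, and non-increasing in $C$. It is the precision that remains when noise of covariance $C$ is added to an observation of precision $\Gamma$.

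\begin{proposition}\label{prop:op}
Let $\Gamma,\Gamma',C,C',M$ be positive semi-definite and let $\tau,\sigma>0$.
\begin{enumerate}
\item We have $[[\Gamma]_C]_{C'}=[\Gamma]_{C+C'}$, $[\tau\Gamma]_C=\tau[\Gamma]_{\tau C}$, and
\begin{align*}
|I+C'[\Gamma]_C|=\frac{|I+(C+C')\Gamma|}{|I+C\Gamma|}.
\end{align*}

\item The matrices $[\Gamma']_C-[\Gamma]_C$ and $\Gamma'-\Gamma$ have the same rank. In particular, $\Gamma\mapsto[\Gamma]_C$ is injective.

\item If $MC=0$, then $[\Gamma+M]_C=[\Gamma]_C+M$ and $|I+C(\Gamma+M)|=|I+C\Gamma|$.

\item Let $C\succ0$, $A=(C^{-1}+\Gamma)^{-1}$, and $v=C^{-1}Au$ for a vector $u$. Then
\begin{align*}
&\Big[\Gamma+\frac{uu^T}\sigma\Big]_C=[\Gamma]_C+\frac{vv^T}{\sigma+u^TAu},\\
&\frac{|I+C(\Gamma+uu^T/\sigma)|}{|I+C\Gamma|}=1+\frac{u^TAu}\sigma.
\end{align*}
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
Part 1) follows from the definition and
\begin{align*}
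I+C'[\Gamma]_C=(I+(C+C')\Gamma)(I+C\Gamma)^{-1}.
\end{align*}
Part 2) follows from
\begin{align*}
[\Gamma']_C-[\Gamma]_C=(I+\Gamma'C)^{-1}(\Gamma'-\Gamma)(I+C\Gamma)^{-1}.
\end{align*}
For Part 3), note that $CM=0$ and $M(I+C\Gamma)^{-1}=M$. For Part 4), write $[\Gamma]_C=C^{-1}-C^{-1}AC^{-1}$ and apply the rank-one update formulas for the inverse and the determinant of $C^{-1}+\Gamma$.
\end{IEEEproof}

\subsection{Joint Triangularization}

The $i$-th \emph{pivot} of a positive definite matrix $G$ is the ratio of its $i$-th and $(i-1)$-th leading principal minors. If $\xi\sim\mathcal N(0,G)$ and $V$ is orthogonal with columns $v_1,v_2,\cdots$, then the $i$-th pivot of $V^TGV$ is the conditional variance of $v_i^T\xi$ given $v_1^T\xi,\cdots,v_{i-1}^T\xi$.

For one $a\times a$ matrix $G$, all pivots can be made equal to $|G|^{1/a}$. Indeed, this number lies between the extreme eigenvalues, so there is a unit vector $v_1$ with $v_1^TGv_1=|G|^{1/a}$. One then repeats the argument for the conditional covariance on the orthogonal complement of $v_1$. This is the geometric mean decomposition \cite{JHL}. The extension to several matrices below is essentially that of \cite{KLHE}.

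\begin{proposition}\label{prop:gmd}
Let $G_1,\cdots,G_K$ be positive definite $a\times a$ matrices. There is an integer $c$, depending only on $a$ and $K$, such that the following holds for arbitrarily large $J$. For some orthogonal $aJ\times aJ$ matrix $V$, the $i$-th pivot of $V^T(I_J\otimes G_j)V$ equals $|G_j|^{1/a}$ for all $j$ and all $c<i\leq aJ-c$.
\end{proposition}
\begin{IEEEproof}
Call an ordered orthonormal basis of $\mathbb R^{aJ}$ \emph{$k$-good with margin $c$} if, over the range $c<i\leq aJ-c$,
\begin{itemize}
\item for each $j$, the pivots of $I_J\otimes G_j$ in this basis have period $a$, and their product over a period is $|G_j|$;
\item for $j\leq k$, these pivots are constant.
\end{itemize}
The standard basis is $0$-good with margin $0$ for every $J$. It suffices to turn a $k$-good basis with margin $c$ and large $J$ into a $(k+1)$-good basis with margin $a(c+a)$ and with $aJ$ in place of $J$.

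Place $a$ copies of the given basis in the $a$ summands of $\mathbb R^{aJ}\oplus\cdots\oplus\mathbb R^{aJ}$, and order their vectors as follows. First list the vectors of copy $r$ with index at most $c+r-1$, for $r=1,\cdots,a$. Next list the groups $i=c+1,\cdots,aJ-c-a+1$, where group $i$ consists of vector $i+r-1$ of copy $r$, for $r=1,\cdots,a$. List the remaining vectors last. At most $a(c+a)$ vectors precede the groups, and at most $a(c+a)$ follow them.

Fix $j$ and use the Gaussian interpretation of pivots. The copies are independent. When group $i$ is reached, the vectors already listed from copy $r$ are exactly those with index less than $i+r-1$. Hence the conditional covariance of the group is diagonal, and its entries are the pivots of one period. If we order each group by index modulo $a$, this diagonal matrix $\Delta_j$ is the same for all groups. It satisfies $|\Delta_j|=|G_j|$ and is a multiple of $I$ for $j\leq k$.

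Choose an orthogonal $O$ for which $O^T\Delta_{k+1}O$ has constant pivots, and rotate every group by $O$. The span of the vectors preceding any group is unchanged. The new pivots within each group are therefore those of $O^T\Delta_jO$, and the basis is $(k+1)$-good.
\end{IEEEproof}

\section{A Linear Feedback Scheme}\label{sec:scheme}

\subsection{Parameters}\label{sec:parameters}

The scheme is specified by $Q\in\mathcal Q$ and a positive semi-definite $\ell\times\ell$ matrix $\Gamma$. Starting from $E_1=\Gamma$ and $\tilde\pi_0=0$, define successively
\begin{align}
&\tilde R_j=\frac12\log|I+Q_jE_j|,\label{eq:rec1}\\
&N_j+\tilde\pi_j=(N_j+\tilde\pi_{j-1})e^{2\tilde R_j/\kappa},\label{eq:rec2}\\
&\theta_j=\frac{N_j+\tilde\pi_j}{N_{j+1}+\tilde\pi_j},\quad E_{j+1}=\theta_j[E_j]_{Q_j},\label{eq:rec3}
\end{align}
where (\ref{eq:rec3}) is used for $j<K$. Put $\tau_1=1$, $\tau_{j+1}=\theta_j\tau_j$, $B_0=0$, and
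\begin{align*}
B_j=\sum_{i=1}^j\tau_iQ_i,\qquad L_j=\frac{B_{j-1}}{\tau_j}-C_{j-1}.
\end{align*}
The numbers $\tau_j$ decrease. Since $L_1=0$ and $L_{j+1}-L_j=(\tau_{j+1}^{-1}-\tau_j^{-1})B_j$, the matrices $L_j$ are positive semi-definite and non-decreasing.

With these constants fixed, define for any $\Lambda\succeq0$
\begin{align*}
\tilde\Gamma_j(\Lambda)=[\tau_j\Lambda]_{L_j},\qquad E_j(\Lambda)=\tau_j[\Lambda]_{B_{j-1}}.
\end{align*}
Then $\tilde\Gamma_1(\Lambda)\succeq\cdots\succeq\tilde\Gamma_K(\Lambda)$. Part 1) of Proposition \ref{prop:op} gives
\begin{align}
&E_j(\Lambda)=[\tilde\Gamma_j(\Lambda)]_{C_{j-1}},\label{eq:id1}\\
&E_{j+1}(\Lambda)=\theta_j[E_j(\Lambda)]_{Q_j},\label{eq:id2}\\
&|I+Q_jE_j(\Lambda)|=\frac{|I+B_j\Lambda|}{|I+B_{j-1}\Lambda|}.\label{eq:id3}
\end{align}
In particular, $E_j(\Gamma)=E_j$, and
\begin{align}
g_j\triangleq|I+B_j\Gamma|^{1/\kappa}=e^{\frac2\kappa(\tilde R_1+\cdots+\tilde R_j)}.\label{eq:g}
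\end{align}
We set $g_0=1$. It will be seen that power $\tilde\pi_K$ suffices to give receiver $j$ the error covariance $(I+\tilde\Gamma_j(\Gamma))^{-1}$.

\subsection{A Single Channel Use}

In this subsection we assume that every $Q_j$ is positive definite. Stack $k$ source vectors into $S\sim\mathcal N(0,I_{k\ell})$. When they act on this space, $Q_j$, $C_j$, $B_j$, and $L_j$ stand for $I_k\otimes Q_j$, and so on. The identities (\ref{eq:id1})--(\ref{eq:id3}) then hold for every positive semi-definite $k\ell\times k\ell$ matrix $\Lambda$.

Let $\mathcal F_j$ be the collection of observations held by receiver $j$. We assume that $\mathcal F_1\supseteq\cdots\supseteq\mathcal F_K$, that the transmitter knows $S$ and $\mathcal F_1$, and that all these variables are zero-mean and jointly Gaussian. The system is said to be \emph{in state $\Lambda$} if
\begin{align*}
\mathrm{Cov}(S|\mathcal F_j)=(I+\tilde\Gamma_j(\Lambda))^{-1},\quad j=1,\cdots,K.
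\end{align*}

\begin{proposition}\label{prop:step}
Suppose that the system is in state $\Lambda$ and that $\Lambda'=\Lambda+ww^T$ satisfies
\begin{align}
\frac{|I+B_j\Lambda'|}{|I+B_j\Lambda|}=g_j,\quad j=1,\cdots,K.\label{eq:ratio}
\end{align}
Then there is a linear function $X$ of $(S,\mathcal F_1)$, with $\mathbb E[X^2]=\tilde\pi_K$, whose transmission puts the system in state $\Lambda'$.
\end{proposition}
\begin{IEEEproof}
Write $H_j=E_j(\Lambda)$, $H_j'=E_j(\Lambda')$, and
\begin{align*}
A_j=(Q_j^{-1}+H_j)^{-1},\qquad\sigma_j=N_j+\tilde\pi_{j-1}.
\end{align*}
Define $u_1=\sqrt{N_1}\,w$ and $u_{j+1}=Q_j^{-1}A_ju_j$. We first show that, for every $j$,
\begin{align}
&H_j'=H_j+\frac{u_ju_j^T}{\sigma_j},\label{eq:update}\\
&u_j^TA_ju_j=\tilde\pi_j-\tilde\pi_{j-1}.\label{eq:layer}
\end{align}
Equation (\ref{eq:update}) is true for $j=1$. If it holds for $j$, then Part 4) of Proposition \ref{prop:op}, together with (\ref{eq:id3})--(\ref{eq:ratio}) and (\ref{eq:rec2}), gives
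\begin{align*}
1+\frac{u_j^TA_ju_j}{\sigma_j}=\frac{|I+Q_jH_j'|}{|I+Q_jH_j|}=\frac{g_j}{g_{j-1}}=\frac{N_j+\tilde\pi_j}{\sigma_j}.
\end{align*}
This is (\ref{eq:layer}). For $j<K$, Part 4) and (\ref{eq:id2}) then give
\begin{align*}
H_{j+1}'=H_{j+1}+\frac{\theta_ju_{j+1}u_{j+1}^T}{N_j+\tilde\pi_j}=H_{j+1}+\frac{u_{j+1}u_{j+1}^T}{\sigma_{j+1}},
\end{align*}
which completes the induction.

For the analysis only, decompose $S=S_1+\cdots+S_K$ with independent $S_j\sim\mathcal N(0,Q_j)$. We generate $(S_1,\cdots,S_K)$ from $S$ using randomness that is independent of everything else. Put $T_j=S_j+\cdots+S_K$ and $T_{K+1}=0$. Let $\mathcal G_j$ be the $\sigma$-field generated by $S_{j+1},\cdots,S_K$ and $\mathcal F_j$, so that $\mathcal G_1\supseteq\cdots\supseteq\mathcal G_K$.

Conditioning on $\mathcal F_j$ multiplies the prior density of $(S_1,\cdots,S_K)$ by a factor proportional to
\begin{align*}
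\exp\Big(-\frac12S^T\tilde\Gamma_j(\Lambda)S+S^Ty_j\Big),
\end{align*}
where $y_j$ is linear in $\mathcal F_j$. Integrate out $S_1,\cdots,S_{j-1}$, whose sum has prior covariance $C_{j-1}$. The result is a factor of the same form in $T_j$, with matrix $[\tilde\Gamma_j(\Lambda)]_{C_{j-1}}=H_j$. Consequently,
\begin{align}
&\mathrm{Cov}(S_j|\mathcal G_j)=(Q_j^{-1}+H_j)^{-1}=A_j,\label{eq:cov}\\
&\mathbb E[S_j|\mathcal G_j]=z_j-A_jH_jT_{j+1},\nonumber
\end{align}
where $z_j$ is linear in $\mathcal F_j$.

Define the innovations $\nu_j=S_j-\mathbb E[S_j|\mathcal G_j]$, and let
\begin{align}
X=\sum_{j=1}^Ku_j^T\nu_j.\label{eq:X}
\end{align}
Since $H_jA_ju_j=(I-Q_j^{-1}A_j)u_j=u_j-u_{j+1}$, we have
\begin{align*}
u_j^T\nu_j=u_j^TT_j-u_{j+1}^TT_{j+1}-u_j^Tz_j.
\end{align*}
The sum (\ref{eq:X}) therefore telescopes to
\begin{align}
X=u_1^TS-\sum_{j=1}^Ku_j^Tz_j,\label{eq:X2}
\end{align}
which the transmitter can compute.

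The innovation $\nu_j$ is independent of $\mathcal G_j$ and, for $j>1$, measurable with respect to $\mathcal G_{j-1}$. Hence the innovations are independent, and (\ref{eq:layer}) gives $\mathbb E[X^2]=\tilde\pi_K$. Moreover, up to a $\mathcal G_j$-measurable term, $Y_j$ equals
\begin{align*}
u_j^TS_j+\Big(\sum_{i<j}u_i^T\nu_i+\sum_{i\leq j}Z_i\Big).
\end{align*}
The term in parentheses is independent of $(S_j,\mathcal G_j)$ and has variance $\tilde\pi_{j-1}+N_j=\sigma_j$. The outputs $Y_{j+1},\cdots,Y_K$ reveal only additional independent noise. It follows from (\ref{eq:update}) that
\begin{align}
\mathrm{Cov}(S_j|\mathcal G_j,Y_{[j]})=(Q_j^{-1}+H_j')^{-1}.\label{eq:newcov}
\end{align}

Finally, write $\mathrm{Cov}(S|\mathcal F_j,Y_{[j]})=(I+\Theta_j)^{-1}$. By (\ref{eq:X2}), the new observations depend on $(S_1,\cdots,S_K)$ only through $S$. The derivation of (\ref{eq:cov}) thus applies to them as well, and comparison with (\ref{eq:newcov}) gives $[\Theta_j]_{C_{j-1}}=H_j'$. By (\ref{eq:id1}) and Part 2) of Proposition \ref{prop:op}, $\Theta_j=\tilde\Gamma_j(\Lambda')$.
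\end{IEEEproof}

Remark: The variable $T_j$ is an invertible linear function of a noisy copy of $S$, and $\mathrm{Cov}(S|T_j)=C_{j-1}$. It thus plays the role of $U_j$ in the proof of Theorem \ref{thm:converse}. Equation (\ref{eq:X}) displays the input as a superposition of independent Gaussian layers, one for each auxiliary variable. Equation (\ref{eq:X2}) shows that none of these variables is needed to form it.

\subsection{The Complete Scheme}

Condition (\ref{eq:ratio}) imposes $K$ equations on every channel use. In general they cannot be met at the start of the transmission, when all source samples are in the same state. We overcome this with a bounded number of dummy samples.

\begin{theorem}\label{thm:scheme}
Let $\kappa\geq\ell$, $Q\in\mathcal Q$, and $\Gamma\succeq0$, and put $\tilde D_j=(I+\tilde\Gamma_j(\Gamma))^{-1}$. Then $(\kappa,\tilde\pi_K,\tilde D_1,\cdots,\tilde D_K)$ is achievable with linear encoding and decoding.
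\end{theorem}
\begin{IEEEproof}
All quantities in Section \ref{sec:parameters} are continuous in $(\kappa,Q)$. We may therefore assume that every $Q_j$ is positive definite and that $\kappa=a/b$, with integers $a\geq b\ell$. The last inequality allows us to choose a $b\ell\times a$ matrix $F$ with $FF^T=I_b\otimes\Gamma$. Define
\begin{align*}
G_j=I_a+F^T(I_b\otimes B_j)F,\quad j=1,\cdots,K.
\end{align*}
Then $|G_j|=|I+B_j\Gamma|^b$, so $|G_j|^{1/a}=g_j$.

Take $c$, a large $J$, and $V$ from Proposition \ref{prop:gmd}, and put $k=bJ$. Let $w_1,\cdots,w_{aJ}$ be the columns of $(I_J\otimes F)V$, and let $\Lambda_i=\sum_{r\leq i}w_rw_r^T$. Then $\Lambda_{aJ}=I_k\otimes\Gamma$. By Sylvester's determinant identity, $|I+B_j\Lambda_i|$ is the $i$-th leading principal minor of $V^T(I_J\otimes G_j)V$. Hence the pair $(\Lambda_{i-1},\Lambda_i)$ satisfies (\ref{eq:ratio}) for $c<i\leq aJ-c$.

Each $w_i\in\mathbb R^k\otimes\mathbb R^\ell$ lies in $\mathcal E_i\otimes\mathbb R^\ell$ for some subspace $\mathcal E_i$ of dimension at most $\ell$. Multiplying all $w_i$ by $O\otimes I_\ell$, with $O$ orthogonal, preserves the properties just established. We can therefore arrange that $w_1,\cdots,w_c$ involve only the first $c\ell$ of the $k$ source vectors. Declare these to be dummy vectors. The other $m=k-c\ell$ form the actual source block.

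Consider first a virtual system with initial side information. Put $\Theta_j=\tilde\Gamma_j(\Lambda_c)$ and $\Theta_{K+1}=0$. Give receiver $j$ the observations
\begin{align*}
(\Theta_r-\Theta_{r+1})^{1/2}S+\xi_r,\quad r=j,\cdots,K,
\end{align*}
where the $\xi_r$ are independent standard Gaussian vectors, and give all these observations to the transmitter. The system is then in state $\Lambda_c$. The range of each $\Theta_j$ lies in that of $\Lambda_c$, so the side information involves only the dummy vectors and the $\xi_r$.

By Proposition \ref{prop:step}, $n=aJ-2c$ channel uses of power $\tilde\pi_K$ lead to state $\Lambda_{aJ-c}$. This matrix differs from $I_k\otimes\Gamma$ by a matrix of rank at most $c$. Note that $(I+\Theta)^{-1}=I-[\Theta]_I$. By Part 2) of Proposition \ref{prop:op}, the error covariance of the conditional mean at receiver $j$ differs from $I_k\otimes\tilde D_j$ by a matrix of rank at most $c$. The spectral norm of this difference is at most one, so its nuclear norm is at most $c$. The average error covariance over the actual source block is thus at most $\tilde D_j+(c/m)I$.

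It remains to remove the side information. Every channel input and every reconstruction error in the virtual system is a sum of two independent terms. One is linear in the actual source and the channel noise, and the other is linear in the dummy vectors and the $\xi_r$. Run the same linear maps with the dummy vectors and the $\xi_r$ set to zero. The side information is then identically zero, so we obtain a valid code. The second term disappears, so neither the power nor any error covariance increases. Since $n/m\to\kappa$ and $c/m\to0$ as $J\to\infty$, the proof is complete.
\end{IEEEproof}

\section{The Distortion Region}\label{sec:region}

\subsection{Vector Sources}

We are now ready to match the two bounds. No ordering of $D_1,\cdots,D_K$ is assumed, and the matrices need not commute.

\begin{theorem}\label{thm:main}
Let $\kappa\geq\ell$. The tuple $(\kappa,P,D_1,\cdots,D_K)$ is achievable if and only if $P\geq P^\star$. Linear codes achieve the entire region.
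\end{theorem}
\begin{IEEEproof}
Necessity is Theorem \ref{thm:converse}. For sufficiency, the continuity of $P^\star$ allows us to assume that $\Gamma_j\succ0$ for all $j$. Let $Q$ attain the maximum in (\ref{eq:pstar}), with associated $R_j$ and $\pi_j$. We shall find $\Gamma$ such that the scheme with parameters $(Q,\Gamma)$ has $\tilde\pi_K=P^\star$ and $\tilde D_j\preceq D_j$.

By (\ref{eq:powers}), $\partial\pi_K/\partial R_j=2\mu_j/\kappa$, where
\begin{align*}
\mu_j=(N_j+\pi_j)e^{\frac2\kappa\sum_{i>j}R_i}.
\end{align*}
Note that
\begin{align}
\frac{\mu_j}{\mu_{j+1}}=\frac{N_j+\pi_j}{N_{j+1}+\pi_j}.\label{eq:mu}
\end{align}
The gradient of $\log|I+C\Gamma_j|$ with respect to $C$ is $[\Gamma_j]_C$. Regard $\pi_K$ as a function of $C_1,\cdots,C_{K-1}$, with $C_K=I$ fixed. The gradient of $\kappa\pi_K$ with respect to $Q_j$ is then
\begin{align*}
\Psi_j=\sum_{i=j}^{K-1}\big(\mu_i[\Gamma_i]_{C_i}-\mu_{i+1}[\Gamma_{i+1}]_{C_i}\big).
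\end{align*}
Since $\mathcal Q$ is convex, $Q$ also maximizes the linear function $Q'\mapsto\sum_j\mathrm{tr}(\Psi_jQ_j')$ over $\mathcal Q$. This semi-definite program is strictly feasible. By duality, there exist $M_j\succeq0$ such that $M_jQ_j=0$ and $\Psi_j+M_j$ does not depend on $j$. Thus, for $j<K$,
\begin{align}
\mu_j[\Gamma_j]_{C_j}+M_j=\mu_{j+1}[\Gamma_{j+1}]_{C_j}+M_{j+1}.\label{eq:kkt}
\end{align}

Choose $\Gamma=\Gamma_1+M_1/\mu_1$. We claim that the recursion (\ref{eq:rec1})--(\ref{eq:rec3}) gives
\begin{align}
E_j=[\Gamma_j]_{C_{j-1}}+\frac{M_j}{\mu_j},\qquad\tilde\pi_{j-1}=\pi_{j-1}.\label{eq:enh}
\end{align}
This is true for $j=1$. Suppose that it holds for $j$. Parts 3) and 1) of Proposition \ref{prop:op} show that
\begin{align*}
&|I+Q_jE_j|=\frac{|I+C_j\Gamma_j|}{|I+C_{j-1}\Gamma_j|},\\
&[E_j]_{Q_j}=[\Gamma_j]_{C_j}+\frac{M_j}{\mu_j}.
\end{align*}
The first identity gives $\tilde R_j=R_j$, and hence $\tilde\pi_j=\pi_j$. For $j<K$, it follows from (\ref{eq:mu}) that $\theta_j=\mu_j/\mu_{j+1}$. The second identity and (\ref{eq:kkt}) then give (\ref{eq:enh}) for $j+1$. This proves the claim and also shows that $\tilde\pi_K=\pi_K=P^\star$.

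Finally, (\ref{eq:id1}) and (\ref{eq:enh}) imply
\begin{align*}
[\tilde\Gamma_j(\Gamma)]_{C_{j-1}}\succeq[\Gamma_j]_{C_{j-1}}.
\end{align*}
Both $\tilde\Gamma_j(\Gamma)$ and $\Gamma_j$ are positive definite, so inverting yields $\tilde\Gamma_j(\Gamma)^{-1}\preceq\Gamma_j^{-1}$. Hence $\tilde D_j\preceq D_j$, and Theorem \ref{thm:scheme} completes the proof.
\end{IEEEproof}

Remark: Suppose that $D_1\preceq\cdots\preceq D_K\prec I$. By \cite{WSS}, the rate tuples (\ref{eq:rates}), together with those they dominate, form the capacity region $\mathcal C_{\mathrm{virtual}}$ of the vector Gaussian broadcast channel with input covariance constraint $I$ and noise covariances $\Gamma_j^{-1}$. Let $\mathcal C_{\mathrm{physical}}$ be the capacity region of the given channel with power $P$. Theorem \ref{thm:main} states that the distortions are achievable if and only if
\begin{align*}
\mathcal C_{\mathrm{virtual}}\subseteq\kappa\,\mathcal C_{\mathrm{physical}}.
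\end{align*}
For $K=2$, this is exactly the necessary condition of \cite[Theorem 6]{KC}.

Remark: Other quadratic constraints are handled by minimizing $P^\star$ over the matrices $D_j$ that satisfy them. In particular, Theorem \ref{thm:main} solves the feedback version of the problem in \cite{BLT,SCT}, where each receiver wants its own components of a correlated source, for all $\kappa\geq\ell$.

\subsection{Scalar Sources}

Let $\ell=1$. For two receivers the boundary has a closed form.

\begin{proposition}\label{prop:two}
Let $K=2$, $\kappa\geq1$, and $P>0$. A pair $(D_1,D_2)$ is achievable if and only if, for some $p\in[0,P]$,
\begin{align}
D_1\geq\frac{\theta}{\alpha(\theta+\beta-1)},\qquad D_2\geq\frac1\beta\Big(1-\theta+\frac\theta\alpha\Big),\label{eq:two}
\end{align}
where
\begin{align*}
\alpha=\Big(\frac{N_1+p}{N_1}\Big)^\kappa,\quad\beta=\Big(\frac{N_2+P}{N_2+p}\Big)^\kappa,\quad\theta=\frac{N_1+p}{N_2+p}.
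\end{align*}
\end{proposition}
\begin{IEEEproof}
Given an achievable pair, decrease both distortions until $P^\star=P$. The proof of Theorem \ref{thm:main} then provides a scheme with $\tilde\pi_2=P$ that does at least as well. So it suffices to evaluate all such schemes. Writing $x=Q_1$ and $p=\tilde\pi_1$, the recursion (\ref{eq:rec1})--(\ref{eq:rec3}) becomes
\begin{align*}
1+x\Gamma=\alpha,\quad E_2=\frac{\theta\Gamma}\alpha,\quad1+(1-x)E_2=\beta.
\end{align*}
For each $p\in[0,P]$ these equations have a unique solution, with $\Gamma=\alpha-1+\alpha(\beta-1)/\theta$ and $x\in[0,1]$. Moreover, $\tilde D_1=1/(1+\Gamma)$, and (\ref{eq:id1}) gives
\begin{align*}
\tilde D_2=\frac{1-xE_2}{1+(1-x)E_2}.
\end{align*}
Substitution yields the right-hand sides of (\ref{eq:two}).
\end{IEEEproof}

At $p=0$ the weak receiver attains its point-to-point optimum, and
\begin{align*}
\frac1{D_1}-1=\frac{N_2}{N_1}\Big(\frac1{D_2}-1\Big).
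\end{align*}
At $p=P$ the strong receiver attains its point-to-point optimum, and
\begin{align*}
1-D_2=\frac{N_1+P}{N_2+P}(1-D_1).
\end{align*}
For $\kappa=1$ the whole boundary collapses to the distortion pair of uncoded transmission.

For any number of receivers, the maximization in (\ref{eq:pstar}) can be carried out greedily.

\begin{proposition}\label{prop:ode}
Let $\kappa\geq1$ and $\delta_j=D_j/(1-D_j)$, where $0<D_j<1$. Then $P^\star=p(1)$, where $p(0)=0$ and
\begin{align}
p'(x)=\frac1\kappa\max_{1\leq j\leq K}\frac{N_j+p(x)}{\delta_j+x},\quad0\leq x\leq1.\label{eq:ode}
\end{align}
\end{proposition}
\begin{IEEEproof}
Given $0=C_0\leq\cdots\leq C_K=1$, replace the maximum in (\ref{eq:ode}) by its $j$-th term on $[C_{j-1},C_j]$. By (\ref{eq:rates}) and (\ref{eq:powers}), the solution of this modified equation takes the value $\pi_j$ at $C_j$. The comparison principle gives $\pi_K\leq p(1)$. Equality is attained if the maximizing index in (\ref{eq:ode}) can be chosen non-decreasing in $x$.

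Let $\phi(x)$ denote the maximum in (\ref{eq:ode}). It is Lipschitz, and almost everywhere
\begin{align*}
\phi'(x)=\Big(\frac1\kappa-1\Big)\frac{\phi(x)}{\delta_j+x}
\end{align*}
for a maximizing index $j$. If $\kappa=1$, then $\phi$ is constant, and an index that is maximizing at $x=0$ remains so. If $\kappa>1$, then $\phi$ is strictly decreasing. An index that is maximizing at $x$ also maximizes $N_j-\phi(x)\delta_j$. So if $i$ is maximizing at $x$ and $j$ at $x'>x$, then
\begin{align*}
\phi(x')(\delta_j-\delta_i)\leq N_j-N_i\leq\phi(x)(\delta_j-\delta_i).
\end{align*}
This forces $\delta_j\geq\delta_i$, hence $N_j\geq N_i$, and so $j\geq i$.
\end{IEEEproof}

Remark: As $\kappa\to\infty$, the solution of (\ref{eq:ode}) is $O(1/\kappa)$. The minimum energy per source sample with feedback therefore satisfies
\begin{align*}
\lim_{\kappa\to\infty}\kappa P^\star=\int_0^1\max_{1\leq j\leq K}\frac{N_j}{\delta_j+x}\,\mathrm dx.
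\end{align*}
For example, the square-law profile of \cite{KT}, $D_j=(1+N_j^{-2})^{-1}$, has $\delta_j=N_j^2$. As the noise variances fill out $(0,\infty)$, the integrand increases to $1/(2\sqrt x)$, and the minimum energy tends to $1$.

\section{Conclusion}\label{sec:conclusion}

We have determined the distortion region of the Gaussian source broadcast problem with cascade feedback, for any number of receivers and at least one channel use per source component. The region is given by the comparison of capacity regions that was known as a necessary condition without feedback, and the auxiliary random variables of that condition appear as the layers of an optimal linear scheme. A stronger converse for the original problem must therefore use a property of the system that feedback destroys.

The assumption $\kappa\geq\ell$ entered the achievability proof only through the factorization $FF^T=I_b\otimes\Gamma$. The region for smaller bandwidth remains open, as does the region when the receivers cannot see each other's feedback.

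\begin{thebibliography}{99}

\bibitem{Goblick}
T.~J. Goblick, ``Theoretical limitations on the transmission of data from analog sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~11, no.~4, 1965.

\bibitem{MP}
U.~Mittal and N.~Phamdo, ``Hybrid digital-analog (HDA) joint source-channel codes for broadcasting and robust communications,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~5, 2002.

\bibitem{RFZ}
Z.~Reznic, M.~Feder, and R.~Zamir, ``Distortion bounds for broadcasting with bandwidth expansion,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~8, 2006.

\bibitem{PPR}
V.~M. Prabhakaran, R.~Puri, and K.~Ramchandran, ``Hybrid digital-analog codes for source-channel broadcast of Gaussian sources over Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~7, 2011.

\bibitem{TDS}
C.~Tian, S.~Diggavi, and S.~Shamai, ``Approximate characterizations for the Gaussian source broadcast distortion region,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~1, 2011.

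\bibitem{KC}
K.~Khezeli and J.~Chen, ``A source-channel separation theorem with application to the source broadcast problem,'' arXiv:1602.02294, 2016.

\bibitem{BLT}
S.~Bross, A.~Lapidoth, and S.~Tinguely, ``Broadcasting correlated Gaussians,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~7, 2010.

\bibitem{TDSb}
C.~Tian, S.~Diggavi, and S.~Shamai, ``The achievable distortion region of sending a bivariate Gaussian source on the Gaussian broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, 2011.

\bibitem{SCT}
L.~Song, J.~Chen, and C.~Tian, ``Broadcasting correlated vector Gaussians,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, 2015.

\bibitem{YLL}
L.~Yu, H.~Li, and W.~Li, ``Comments on `Approximate characterizations for the Gaussian source broadcast distortion region','' arXiv:1607.08292, 2016.

\bibitem{EG}
A.~El~Gamal, ``The capacity of the physically degraded Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~4, 1981.

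\bibitem{SK}
J.~P.~M. Schalkwijk and T.~Kailath, ``A coding scheme for additive noise channels with feedback---I: No bandwidth constraint,'' \emph{IEEE Trans. Inf. Theory}, vol.~12, no.~2, 1966.

\bibitem{SB}
J.~P.~M. Schalkwijk and L.~I. Bluestein, ``Transmission of analog waveforms through channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~13, no.~4, 1967.

\bibitem{OL}
L.~H. Ozarow and S.~K. Leung-Yan-Cheong, ``An achievable region and outer bound for the Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, no.~4, 1984.

\bibitem{MKDG}
Y.~Murin, Y.~Kaspi, R.~Dabora, and D.~G\"und\"uz, ``Energy-distortion tradeoff for the Gaussian broadcast channel with feedback,'' arXiv:1605.00204, 2016.

\bibitem{KLHE}
A.~Khina, I.~Livni, A.~Hitron, and U.~Erez, ``Joint unitary triangularization for Gaussian multi-user MIMO networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, 2015.

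\bibitem{WSS}
H.~Weingarten, Y.~Steinberg, and S.~Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~9, 2006.

\bibitem{Bergmans}
P.~Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, no.~2, 1974.

\bibitem{JHL}
Y.~Jiang, W.~W. Hager, and J.~Li, ``The geometric mean decomposition,'' \emph{Linear Algebra Appl.}, vol.~396, 2005.

\bibitem{KT}
E.~K\"oken and E.~Tuncel, ``On minimum energy for robust Gaussian joint source-channel coding with a distortion-noise profile,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, Aachen, Germany, 2017.

\end{thebibliography}

\end{document}
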